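\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title{Thin cubes and normal subgroups of SimpHAtic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F69, 57M07}
\keywords{systolic group, hereditary asphericity, normal subgroup, bottleneck property, topology at infinity}

\begin{abstract}
Osajda proved that in a SimpHAtic group, for instance in a systolic group, every finitely presented normal subgroup of infinite index is virtually free. We give a short direct proof, based on Brouwer's fixed point theorem and on the bottleneck characterization of virtually free groups. It also applies to commensurated subgroups, and to normal subgroups of all asymptotically hereditarily aspherical groups.

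Separately, we give a short proof of Osajda's theorem on homotopy at infinity of group extensions, from which the result was originally deduced.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

\emph{Systolic complexes} \cite{Che,Hag,JS1} are simplicial analogues of nonpositively curved spaces. They exist in every dimension, yet all their full subcomplexes are aspherical. Osajda \cite{Osa} calls flag complexes with the latter property \emph{SimpHAtic}, and uses the same word for groups acting geometrically on simply connected complexes of this kind. Besides systolic groups, the class contains groups acting geometrically on CAT(0) $2$--complexes or on simply connected graphical small cancellation complexes.

The following analogue of Bieri's theorem \cite{Bie} on groups of cohomological dimension two settled a conjecture of Wise \cite[Conjecture 11.8]{Wise}.

\begin{theorem}[{\cite[Theorem 1]{Osa}}]
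\label{t:1}
Let $G$ be a SimpHAtic group and let $K\lhd G$ be finitely presented. If $K$ has infinite index, then $K$ is virtually free.
\end{theorem}

In \cite{Osa} this is derived from a theorem about homotopy at infinity (see Subsection~\ref{s:infty} for the notation).

\begin{theorem}[{\cite[Theorem 2]{Osa}}]
\label{t:2}
Consider an extension $K\rightarrowtail G\twoheadrightarrow Q$ of infinite groups, where $K$ and $G$ are of type $F_\infty$ and $\pi_1^\infty(G)\neq 0$. Suppose that one of the groups $K,Q$ acts geometrically on a finite-dimensional contractible complex and is not virtually free. Then there is $n\geqslant 2$ with $\pi_n^\infty(G)\neq 0$.
\end{theorem}

The original proof of Theorem~\ref{t:2} uses accessibility of finitely presented groups \cite{Dun2}, the Proper Hurewicz Theorem, and a two-case analysis of neighborhoods of infinity in a product of trees of complexes. The passage to Theorem~\ref{t:1} needs, in addition, the subgroup theorem of Hanlon and Mart\'{\i}nez-Pedroza \cite{HMP} and results of Osajda and \'Swi\k{a}tkowski \cite{OS} on asymptotically hereditarily aspherical (AHA) groups. We know of no other earlier proof of either theorem.

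In this article we prove Theorem~\ref{t:1} straight from the definition, with none of these tools and with no topology at infinity. We quote only Brouwer's fixed point theorem and a standard description of virtually free groups by their Cayley graphs (Proposition~\ref{p:bottle}). Since this bypasses Theorem~\ref{t:2}, we give a short proof of that theorem as well, in which neither $K$ nor $Q$ is decomposed.

Small changes in the first proof give two further statements. Recall that $K<G$ is \emph{commensurated} if $K\cap gKg^{-1}$ has finite index in $K$ for all $g\in G$.

\begin{theorem}
\label{t:3}
A finitely presented subgroup $K$ of infinite index in a finitely generated group $G$ is virtually free provided that either:
\begin{enumerate}
\item[(a)] $G$ is SimpHAtic and $K$ is commensurated, or
\item[(b)] $G$ is AHA and $K$ is normal.
\end{enumerate}
\end{theorem}

Case (a) parallels a result of Margolis \cite[Corollary 1.5]{Mar} for groups of virtual cohomological dimension two. Case (b) removes the assumption of finite virtual cohomological dimension from \cite[Corollary 1]{Osa}.

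\subsection*{Ideas of the proofs}
A singular $2$--sphere in a SimpHAtic complex can be filled within its own $2$--neighborhood. If we view the sphere as the boundary of a cube, it follows that two opposite faces come close to each other. Given a quadrilateral in the Cayley graph of $K$, we fill it near $K$, push it to a fixed distant coset $gK$, and fill it again there. This produces the boundary of a cube whose top and bottom are far apart. Hence two opposite vertical faces are close, and so are two opposite sides of the quadrilateral. A group in which this happens for all quadrilaterals is virtually free.

The closest earlier arguments deal with products. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS2} introduced the use of the filling radius of spheres in this subject, and showed that both factors of a systolic direct product of infinite groups are virtually free. Osajda and Prytu{\l}a \cite[Section 4]{OP} used it to show that the graph of axes of a hyperbolic isometry is a quasi-tree. The point here is that no coarse product structure is needed, because a single distant coset suffices. Testing a filling against the distances to the faces of a cube is a classical device, cf.\ \cite{Bes,Gro}. Our Lemma~\ref{l:cube} is also a relative of the quasi-Helly property obtained from Sperner's Lemma in \cite[Appendix]{Osa}, where an unsuccessful approach to Theorem~\ref{t:1} through that property is mentioned.

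For Theorem~\ref{t:2} we keep three ingredients of \cite{Osa}: the reduction to $K\times Q$, the idea of looking for spheres in a suspension, and the cohomological criterion for virtual freeness. The rest is replaced by two observations. A complex with more than one end properly dominates the line, and the suspension of each component of a neighborhood of infinity is simply connected.

\subsection*{Article's structure}
Section~\ref{s:prel} fixes the notation and states the quoted results. Theorem~\ref{t:1} is proved in Section~\ref{s:pf1}, which relies only on Subsections~\ref{s:cplx} and~\ref{s:vf}. The independent Section~\ref{s:pf2} contains the proof of Theorem~\ref{t:2}, and Section~\ref{s:pf3} that of Theorem~\ref{t:3}.

\section{Preliminaries}
\label{s:prel}

\subsection{Complexes and groups}
\label{s:cplx}
Complexes are CW complexes, maps are continuous, group actions permute cells, and $I=[0,1]$. An action is \emph{geometric} if it has finite cell stabilizers and finitely many orbits of cells. The complex is then locally finite and finite-dimensional. A subcomplex of a simplicial complex is \emph{full} if it contains every simplex whose vertices it contains.

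Let $G$ act geometrically on a connected simplicial complex $X$. We give $X$ the length metric $d$ obtained by making all simplices regular Euclidean with unit edges. Simplices then have diameter at most $1$, and closed balls are compact. For subsets we put $d(A,B)=\inf\{d(a,b): a\in A,\ b\in B\}$. For every compact $C\subset X$ and every $r\geqslant 0$,
\begin{equation}
\label{e:proper}
\text{the set } \{h\in G : d(C,hC)\leqslant r\} \text{ is finite.}
\end{equation}

Equivariant maps are built in the usual way. Let a group permute freely the cells of an $m$--dimensional complex $W$, and let it act on an $(m-1)$--connected space $T$. Then any equivariant map to $T$ from an invariant, possibly empty, subcomplex of $W$ extends equivariantly to $W$. Indeed, going up the skeleta, one extends over one cell in each orbit and translates.

\subsection{Virtually free groups}
\label{s:vf}
The condition below is a form of Manning's \emph{bottleneck property} \cite{Man}, which characterizes spaces quasi-isometric to trees. The proposition is a well-known consequence of the theory of groups acting on trees. In this exact form it is the implication (B9)$\Rightarrow$(A3) of \cite[Theorem 4.7]{Ant}.

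\begin{prop}
\label{p:bottle}
Let $\Gamma$ be the Cayley graph of a group $K$ with respect to a finite generating set. Suppose there is $m>0$ such that, for all vertices $u,v$ and every vertex $z$ on a geodesic $[u,v]$, every path from $u$ to $v$ passes within distance $m$ of $z$. Then $K$ is virtually free.
\end{prop}

\subsection{Homotopy at infinity}
\label{s:infty}
For a locally finite complex $X$ we write $\pi_n^\infty(X)=0$ if for each compact $M\subset X$ there is a compact $M'\supset M$ such that all maps $S^n\to X\setminus M'$ are null-homotopic in $X\setminus M$. Otherwise we write $\pi_n^\infty(X)\neq 0$. For a group $G$ the same notation refers to any $n$--connected complex with a geometric $G$--action. The choice does not matter; see \cite[Chapter 17]{Geo} or \cite[Theorem 7.3]{OS}.

The following classical results are needed only for Theorem~\ref{t:2}. All of them are used in the original proof too.

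\begin{prop}
\label{p:ext}
Let $K\rightarrowtail G\twoheadrightarrow Q$ be an extension of infinite groups, with $K$ and $G$ of type $F_\infty$. Then:
\begin{enumerate}
\item $Q$ has type $F_\infty$ \cite[Theorem 7.2.21]{Geo};
\item $G$ and $K\times Q$ have the same proper $n$--type for all $n$, and so $\pi_n^\infty(G)=0$ if and only if $\pi_n^\infty(K\times Q)=0$ \cite[Proposition 17.3.4]{Geo};
\item if $K$ or $Q$ is one-ended, then $\pi_1^\infty(G)=0$ \cite{Hou,Jac}.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Corollary 1.2]{Dun1}}]
\label{p:dun}
A finitely generated group $H$ with $\cd_{\bQ}H\leqslant 1$ is virtually free.
\end{prop}

\subsection{AHA groups}
\label{s:aha}
Let $G$ be a finitely generated group with a word metric. For $A\subset G$, the simplices of the \emph{Rips complex} $P_r(A)$ are the subsets of $A$ of diameter at most $r$. The group is \emph{AHA} \cite{JS2,OS} if for each $r$ there is $R\geqslant r$ such that, for all $A\subset G$ and $n\geqslant 2$, every map $S^n\to P_r(A)$ is null-homotopic in $P_R(A)$. This agrees with the original definition by simplicial approximation. We use only the case $n=2$.

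\section{Proof of Theorem~\ref{t:1}}
\label{s:pf1}

\subsection{Thin cubes and thin squares}

\begin{definition}
A map from $\partial I^n$ to a metric space is \emph{$\delta$--thin} if, for some $i$, the images of the opposite faces $\{x_i=0\}$ and $\{x_i=1\}$ contain points at distance at most $\delta$ from each other.
\end{definition}

\begin{lemma}
\label{l:cube}
Let $X$ be a simplicial complex as in Subsection~\ref{s:cplx}. If a map $\varphi\colon\partial I^3\to X$ is null-homotopic in the smallest full subcomplex containing its image, then $\varphi$ is $4$--thin. In particular, if $X$ is SimpHAtic then every map $\partial I^3\to X$ is $4$--thin.
\end{lemma}

\begin{proof}
The subcomplex in question is spanned by the vertices of those simplices whose interiors meet the image of $\varphi$. Hence $\varphi$ extends to a map $\Phi\colon I^3\to X$ all of whose values are within distance $2$ of that image.

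Let $A_i^0$ and $A_i^1$ be the images of the faces $\{x_i=0\}$ and $\{x_i=1\}$, and put
\[
h_i(x)=d(\Phi(x),A_i^0)-d(\Phi(x),A_i^1),\qquad i=1,2,3.
\]
Then $h_i\leqslant 0$ on $\{x_i=0\}$ and $h_i\geqslant 0$ on $\{x_i=1\}$, so the three functions have a common zero $x$. (This is the Poincar\'e--Miranda form of Brouwer's theorem: take a fixed point of the self-map of $I^3$ whose $i$-th coordinate is the point of $I$ nearest to $x_i-h_i(x)$.) The point $\Phi(x)$ is within distance $2$ of $A_i^0$ or $A_i^1$, for some $i$. As $h_i(x)=0$, it is within distance $2$ of both.
\end{proof}

\begin{lemma}
\label{l:square}
Let $\Gamma$ be the Cayley graph of a group $K$ with respect to a finite generating set. If there is $\delta>0$ such that every map $\partial I^2\to\Gamma$ is $\delta$--thin, then $K$ is virtually free.
\end{lemma}

\begin{proof}
Let $z$ lie on a geodesic $[u,v]$ and let $\alpha$ be a path from $u$ to $v$. By Proposition~\ref{p:bottle}, it suffices to show that $\alpha$ passes within $2\delta$ of $z$. This is clear if $z$ is within $\delta$ of $u$ or $v$. Otherwise, let $a\in[u,z]$ and $b\in[z,v]$ be the points at distance $\delta$ from $z$, and consider the square with consecutive sides $[u,a]$, $[a,b]$, $[b,v]$ and $\alpha$ reversed. The opposite sides $[u,a]$ and $[b,v]$ are at distance $2\delta>\delta$. Therefore $\alpha$ passes within $\delta$ of $[a,b]$, and so within $2\delta$ of $z$.
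\end{proof}

\subsection{Pushing a square to a distant coset}
\label{s:push}
Let $G$ act geometrically on a simply connected SimpHAtic complex $X$, and let $K\lhd G$ be finitely presented and of infinite index. Let $Y$ be the universal cover of the $2$--complex of a finite presentation of $K$. Its $1$--skeleton $\Gamma$ is a Cayley graph of $K$, with path metric $d_\Gamma$. We verify the hypothesis of Lemma~\ref{l:square}.

\medskip\noindent
\emph{Step 1: A distant coset.}
Since $X$ is simply connected, there is a $K$--equivariant map $f\colon Y\to X$. Its image has the form $KC$ with $C$ compact. By \eqref{e:proper}, the set $E=\{h\in G: d(C,hC)\leqslant 5\}$ is finite. Thus $KEK=KE$ is a finite union of cosets of $K$, and we may fix $g\in G\setminus KEK$. For all $k,k'\in K$ we have $d(kC,gk'C)=d(C,k^{-1}gk'C)>5$, and hence
\begin{equation}
\label{e:far}
d\bigl(f(Y),\,gf(Y)\bigr)\geqslant 5.
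\end{equation}

\medskip\noindent
\emph{Step 2: An equivariant homotopy.}
Since $K$ is normal and $\Gamma$ is connected, there is a map $\theta\colon\Gamma\to\Gamma$ with $\theta(kp)=(g^{-1}kg)\,\theta(p)$ for $k\in K$ and $p\in\Gamma$. The map $gf\theta\colon\Gamma\to X$ is $K$--equivariant, because
\[
gf\theta(kp)=g\,(g^{-1}kg)\,f\theta(p)=k\,gf\theta(p).
\]
As $\Gamma\times I$ is $2$--dimensional and $X$ is simply connected, there is a $K$--equivariant homotopy $F\colon\Gamma\times I\to X$ from $f|_\Gamma$ to $gf\theta$.

\medskip\noindent
\emph{Step 3: The constant $\delta$.}
There is $\delta>0$ such that, for all $p,q\in\Gamma$ and $s,t\in I$,
\begin{equation}
\label{e:delta}
d\bigl(F(p,s),F(q,t)\bigr)\leqslant 4\quad\Longrightarrow\quad d_\Gamma(p,q)\leqslant\delta.
\end{equation}
Indeed, let $B$ be a finite subgraph with $KB=\Gamma$, and let $D=F(B\times I)$. If $p\in kB$ and $q\in k'B$, then the left-hand inequality gives $d(D,k^{-1}k'D)\leqslant 4$. By \eqref{e:proper}, this leaves finitely many possibilities for $k^{-1}k'$, and $d_\Gamma(p,q)$ is at most the diameter of $B\cup k^{-1}k'B$.

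\medskip\noindent
\emph{Step 4: The cube.}
Let $\gamma\colon\partial I^2\to\Gamma$ be any map. Since $Y$ is simply connected, the loops $\gamma$ and $\theta\gamma$ extend to maps $u_0,u_1\colon I^2\to Y$, respectively. Define $\varphi\colon\partial(I^2\times I)\to X$ by
\[
\varphi(x,t)=
\begin{cases}
fu_0(x) & \text{for } t=0,\\
F(\gamma(x),t) & \text{for } x\in\partial I^2,\\
gfu_1(x) & \text{for } t=1.
\end{cases}
\]
By Lemma~\ref{l:cube}, the images of two opposite faces are at distance at most $4$. By \eqref{e:far}, these faces are not the bottom and the top. So they lie over two opposite sides of $I^2$, and \eqref{e:delta} shows that $\gamma$ is $\delta$--thin. The constant $\delta$ was chosen before $\gamma$, so $K$ is virtually free by Lemma~\ref{l:square}.\hfill$\Box$

\section{Proof of Theorem~\ref{t:2}}
\label{s:pf2}

Let $H$ be one of the groups $K,Q$, acting geometrically on a contractible complex $Y$ of dimension $N$, and let $H'$ be the other one. We assume that $\pi_n^\infty(G)=0$ for all $n\geqslant 2$, and we show that $H$ is virtually free. By Proposition~\ref{p:ext}(1) and (3), the infinite group $H'$ has type $F_\infty$ and more than one end. Cohomology of spaces is taken with rational coefficients.

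\subsection{Replacing $H'$ by a line}
\label{s:line}
We claim that $\pi_n^\infty(Y\times\bR)=0$ for each $n\geqslant 2$. Let $H'$ act geometrically on an $n$--connected complex $Z$. By Proposition~\ref{p:ext}(2), we have $\pi_n^\infty(Y\times Z)=0$.

Since $Z$ has more than one end, there are a compact set $C\subset Z$ and a proper map $\ell\colon\bR\to Z$ whose two tails lie in different components of $Z\setminus C$. Take a proper function $h\colon Z\to[0,\infty)$ vanishing on $C$. Put $\rho=h$ on the component containing the positive tail, and $\rho=-h$ elsewhere. Then $\rho\colon Z\to\bR$ is a proper map and $\rho\ell(t)\to\pm\infty$ as $t\to\pm\infty$. Hence the linear homotopy from $\rho\ell$ to $\id_{\bR}$ is proper.

Let $M\subset Y\times\bR$ be compact, and let $\varphi\colon S^n\to Y\times\bR$ avoid a sufficiently large compact set, depending only on $M$ and $n$. Then $(\id\times\ell)\varphi$ is null-homotopic outside the compact set $(\id\times\rho)^{-1}(M)$, so $(\id\times\rho\ell)\varphi$ is null-homotopic outside $M$. The linear homotopy from this sphere to $\varphi$ also avoids $M$. This proves the claim.

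\subsection{Suspending one component at a time}
\label{s:susp}
We show next that the compactly supported cohomology $H^n_c(Y)$ vanishes for $n\geqslant 2$. For a nonempty subcomplex $V\subset Y$ and an integer $t\geqslant 1$, let
\[
\Sigma_tV=(V\times\bR)\cup\bigl(Y\times\{s\in\bR: |s|\geqslant t\}\bigr).
\]
The halves $s\geqslant 0$ and $s\leqslant 0$ of this complex deformation retract onto $Y\times\{\pm t\}$. So they are contractible, and they meet in $V\times\{0\}$. By the van Kampen and Mayer--Vietoris theorems:
\begin{enumerate}
\item[(i)] $\Sigma_tV$ is simply connected if $V$ is connected;
\item[(ii)] $H^n(V)\cong H^{n+1}(\Sigma_tV)$ for $n\geqslant 1$, naturally with respect to inclusions.
\end{enumerate}

Call a subcomplex $U\subset Y$ \emph{cofinite} if it omits only finitely many cells. For such $U$ the set $\Sigma_tU$ has relatively compact complement in $Y\times\bR$, and every compact set is disjoint from a set of this form. Fix a cofinite $U_0$. By Subsection~\ref{s:line}, we can choose successively cofinite subcomplexes $U_0\supset U_1\supset\dots\supset U_N$ and integers $1=t_0\leqslant\dots\leqslant t_N$ so that the complexes $W_j=\Sigma_{t_j}U_j$ have the following property. For $1\leqslant j\leqslant N$ and $2\leqslant n\leqslant N+1$, every map $S^n\to W_j$ is null-homotopic in $W_{j-1}$.

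Let $V$ be a component of $U_N$, and let $P=\Sigma_{t_N}V\subset W_N$. We check by induction on $m=1,\dots,N+1$ that the inclusion of the skeleton $P^{(m)}$ into $W_{N+1-m}$ is null-homotopic. For $m=1$ this follows from (i). Suppose it holds for some $m\leqslant N$. By the homotopy extension property, the inclusion $P^{(m+1)}\to W_{N+1-m}$ factors up to homotopy through $P^{(m+1)}/P^{(m)}$. This is a wedge of $(m+1)$--spheres, so the inclusion becomes null-homotopic in $W_{N-m}$, as required.

Thus the inclusion of $P=P^{(N+1)}$ into $W_0$ is null-homotopic. By (ii), the restriction $H^n(U_0)\to H^n(V)$ is zero for $n\geqslant 1$. This holds for every component $V$ of $U_N$, so $H^n(U_0)\to H^n(U_N)$ is zero. Since $U_0$ was arbitrary and $Y$ is contractible, passing to the limit over cofinite subcomplexes gives
\begin{equation}
\label{e:hc}
H^{n+1}_c(Y)=\varinjlim H^{n+1}(Y,U)\cong\varinjlim H^n(U)=0\qquad\text{for } n\geqslant 1.
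\end{equation}

\subsection{Cohomological dimension}
We finish with a standard argument, cf.\ \cite[Chapter VIII, \S\S 6--7]{Bro}. Cell stabilizers are finite, so the rational cellular chain complex $C_*(Y)$ is a resolution of $\bQ$ of length $N$ by finitely generated projective $\bQ H$--modules. Moreover, $\mathrm{Hom}_{\bQ H}(C_*(Y),\bQ H)$ is the complex of finitely supported cochains on $Y$. Hence $m=\cd_{\bQ}H$ is finite and $H^m(H;\bQ H)\cong H^m_c(Y)$.

The functor $H^m(H;-)$ on $\bQ H$--modules is nonzero, is right exact, and commutes with direct sums. Every module is a quotient of a free one, so this functor does not vanish on $\bQ H$. By \eqref{e:hc} we get $m\leqslant 1$, and $H$ is virtually free by Proposition~\ref{p:dun}.\hfill$\Box$

\section{Proof of Theorem~\ref{t:3}}
\label{s:pf3}

We return to the notation of Subsection~\ref{s:push}.

\medskip\noindent
\emph{Proof of (a):}
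Since $K$ is commensurated, $KEK$ is still a finite union of cosets of $K$. So Step~1 provides $g$ satisfying \eqref{e:far}. The group $L=K\cap gKg^{-1}$ acts freely and cocompactly on $\Gamma$, and $g^{-1}Lg\subset K$. Therefore Steps~2 and~3 go through for the same graph $\Gamma$, with $L$ in place of $K$. Step~4 is unchanged.\hfill$\Box$

\medskip\noindent
\emph{Proof of (b):}
Let $S$ be a finite symmetric generating set of $G$. The union $P_\infty$ of all the complexes $P_r(G)$ is contractible, so there is a $K$--equivariant map $f\colon Y\to P_\infty$. For each $s\in S$, Step~2 gives a map $\theta_s\colon\Gamma\to\Gamma$ with $\theta_s(kp)=(s^{-1}ks)\,\theta_s(p)$, and a $K$--equivariant homotopy $F_s\colon\Gamma\times I\to P_\infty$ from $f|_\Gamma$ to $sf\theta_s$. By cocompactness, $f$ and all the $F_s$ take values in a single $P_r(G)$, with $r\geqslant 1$. Let $R$ be the corresponding AHA constant, and put $X=P_R(G)$. This complex is connected and $G$ acts on it geometrically. So Step~1 gives an element $g=s_1\cdots s_m$, with $s_j\in S$, satisfying \eqref{e:far}.

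Put $g_j=s_1\cdots s_j$ and $\vartheta_j=\theta_{s_j}\circ\dots\circ\theta_{s_1}$, with $g_0=1$ and $\vartheta_0=\id$. Then $\vartheta_j(kp)=(g_j^{-1}kg_j)\,\vartheta_j(p)$. Hence
\[
(p,t)\longmapsto g_{j-1}F_{s_j}(\vartheta_{j-1}(p),t)
\]
is a $K$--equivariant homotopy in $P_r(G)$ from $g_{j-1}f\vartheta_{j-1}$ to $g_jf\vartheta_j$. Let $F$ be the concatenation of these homotopies and let $\theta=\vartheta_m$. Step~3 applies to $F$ without change.

The map $\varphi$ of Step~4 now takes values in $P_r(G)$. The smallest full subcomplex of $X$ containing its image is $P_R(A)$ for some $A\subset G$. Then $\varphi$ takes values in $P_r(A)$, so it is null-homotopic in $P_R(A)$. Thus Lemma~\ref{l:cube} applies, and Step~4 concludes the proof.\hfill$\Box$

\end{document}
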